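\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newcommand{\rn}{\mathbb R^n}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\HX}{H_X^A}
\newcommand{\LX}{\mathcal L_{X,d}^A}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
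\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Duals of Anisotropic Hardy Spaces Associated with Ball Quasi-Banach Function Spaces: Necessary and Sufficient Conditions
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30; Secondary 46E30, 42B25, 42B35.
\endgraf{\it Key words and phrases.} expansive matrix, ball quasi-Banach function space, Hardy space, Campanato-type space, duality, doubling condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an expansive matrix and $X$ an arbitrary ball quasi-Banach function space on $\rn$. We show that the Hardy space $\HX$ is well defined, that is, nonzero and independent of the (large) order of the grand maximal function, if and only if $X$ satisfies a doubling condition. For every such $X$, we identify a Campanato-type space with the functionals on $\HX$ that respect dominated convergence. They form a complemented subspace of the dual, and they exhaust it if and only if the Banach envelope of $\HX$ is separable. No maximal inequality, convexity, or absolute continuity is assumed. In particular, the endpoint case of the duality theorem of Li, Yan, and Yang remains true when their two maximal hypotheses are replaced by a scalar maximal inequality. For normed $X$, we also find the exact range of the integrability exponent in that theorem.
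\end{abstract}

\section{Introduction}

The identification of the dual of $H^1(\rn)$ with $\mathrm{BMO}(\rn)$ by Fefferman and Stein \cite{fs} has been carried over to many other Hardy spaces. Str\"omberg and Torchinsky \cite{st} treated doubling weights, and Bownik \cite{b} treated general expansive dilations. Sawano et al.\ \cite{shyy} introduced the Hardy space associated with a ball quasi-Banach function space $X$, and its dual was found by Zhang et al.\ \cite{zhyy}. The anisotropic space $\HX$ is due to Wang et al.\ \cite{wyy}.

Li, Yan, and Yang \cite[Theorem 3.15]{lyy} determined the dual of $\HX$ under three hypotheses. Here $\cm$ is the Hardy--Littlewood maximal operator; the remaining notation is recalled in Section \ref{s2}.
\begin{enumerate}
\item[(I)] For some $p_->0$, all $p\in(0,p_-)$, and all $u\in(1,\infty)$, the operator $\cm$ satisfies the $\ell^u$-valued Fefferman--Stein inequality on $X^{1/p}$.
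\item[(II)] For some $\theta_0\in(0,\min\{p_-,1\})$ and $p_0\in(\theta_0,\infty)$, the space $X^{1/\theta_0}$ is a ball Banach function space and $\cm^{((p_0/\theta_0)')}$ is bounded on its associate space.
\item[(III)] The quasi-norm of $X$ is absolutely continuous.
\end{enumerate}
Their conclusion is that, for $q\in(\max\{1,p_0\},\infty]$ and $d\ge\lfloor(1/\theta_0-1)\ln b/\ln\lambda_-\rfloor$,
\begin{equation}\label{lyy}
(\HX)^*=\cl^A_{X,q',d,\theta_0},
\end{equation}
where the right-hand side is their ball Campanato-type function space.

Hypotheses (I) and (II) are now known to overlap. In the isotropic setting, Sawano, Izuki, and Noi \cite{sin} proved that the vector-valued inequality on a ball Banach function space $Y$ is equivalent to the boundedness of $\cm$ on both $Y$ and $Y'$. Lerner \cite{l3} proved that boundedness on $Y$ implies boundedness on $Y'$ if $Y$ is $s$-concave for some finite $s$. These results make the hypotheses easier to verify, but they concern spaces on which the vector-valued inequality holds. This leaves the question of what the dual is for a general $X$, and of when exactly it is a Campanato-type space.

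We answer this question as follows. Call $X$ \emph{doubling} if dilating the balls $Q_j$ by one step increases $\|\max_j\lambda_j\one_{Q_j}\|_X$ by at most a fixed factor.
\begin{enumerate}
\item[(A)] The space $\HX$ is well defined if and only if $X$ is doubling (Theorem \ref{tA}).
\item[(B)] For every doubling $X$, a Campanato-type space $\LX$ is the space of all functionals on $\HX$ that respect dominated convergence, and it is complemented in $(\HX)^*$ (Theorem \ref{tB}).
\item[(C)] It is all of $(\HX)^*$ if and only if the Banach envelope of $\HX$ is separable. It suffices that (III) hold for lower semicontinuous functions. For normed $X$ this is also necessary (Theorem \ref{tC}); in general it is not (Subsection \ref{mixed}).
\item[(D)] We have $\LX=\cl^A_{X,1,d,\theta_0}$ as soon as $\cm$ is bounded on $X^{1/\theta_0}$, and for every doubling $X$ if $A=2I$. For $q\in(1,\infty)$, we have $\LX=\cl^A_{X,q',d,\theta_0}$ if $q$ exceeds an explicit index $q_X$ and, for normed $X$, only then (Theorem \ref{tD}). Hypothesis (I) gives $q_X<\infty$, and (II) gives $q_X\le p_0$.
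\end{enumerate}
These statements contain \eqref{lyy} with its full range of parameters. The passage to $\LX$ cannot be avoided: for some $A$ and some doubling $X$, none of the norms used in \cite{lyy} is equivalent to the dual norm (Subsection \ref{counter}). We do not claim that our lower bound for $d$ is optimal for each $X$, and we do not revisit the Littlewood--Paley and Carleson measure results of \cite{lyy}.

The main tool is a pointwise bound for the grand maximal function of a whole sum of atoms, which replaces the vector-valued inequality. Several other ideas are borrowed. The decomposition in Lemma \ref{dec} follows the telescoping method of Calder\'on \cite{c} and Dekel et al.\ \cite{dkkp}. The norm of $\LX$ is modelled on \cite{zhyy,lyy} and on the work of Fefferman and Soria \cite{fso} on weak $H^1$. The necessity in (A) uses the choice of signs from Bang's solution of the plank problem \cite{bang}. The index $q_X$ and the iteration in Lemma \ref{iter} are close to conditions and arguments of Lerner \cite{l1,l2,l3}, and the strict inequality in (D) is a self-improvement in the spirit of Gehring \cite{g}.

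Section \ref{s2} contains the definitions and two covering lemmas. We prove (A) in Section \ref{s3}, both (B) and (C) in Section \ref{s4}, and (D) in Section \ref{s5}. Section \ref{s6} treats concrete spaces.

We write $\nn:=\{1,2,\ldots\}$ and $\zz_+:=\nn\cup\{0\}$, and $q'$ is the exponent conjugate to $q$. The constants implicit in $\ls$ and $\sim$ may depend on $A$, $X$, and the fixed parameters, but not on the functions or families of balls being estimated. Function spaces are over $\rn$ unless stated otherwise.

\section{Preliminaries}\label{s2}

Let $A$ be a real $n\times n$ matrix whose eigenvalues have modulus greater than $1$, and let $b:=|\det A|$. By \cite[Lemma 2.2]{b}, there are $r>1$ and an open ellipsoid $\Delta$, centered at the origin, with $|\Delta|=1$ and $r\Delta\subset A\Delta$. Put $B_k:=A^k\Delta$ and fix $\tau\in\nn$ with $r^\tau\ge2$, so that $B_k+B_k\subset B_{k+\tau}$.

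A \emph{ball} is a member of $\cb:=\{x+B_k: x\in\rn,\ k\in\zz\}$. For $Q=x+B_k$, let $\ell(Q):=k$ be its \emph{level}, and let $Q^{[m]}:=x+B_{k+m}$. Then
\begin{equation}\label{engulf}
Q\cap R\ne\emptyset\ \text{ and }\ \ell(Q)\le\ell(R)\quad\Longrightarrow\quad Q\subset R^{[2\tau]}.
\end{equation}
Fix $\lambda_-\in(1,b]$ such that the operator norms satisfy $\|A^{-m}\|\ls\lambda_-^{-m}$ for $m\in\zz_+$. Any $\lambda_->1$ below the moduli of all eigenvalues will do. The quasi-norm $\rho$ equals $b^k$ on $B_{k+1}\setminus B_k$ and vanishes at the origin. Set $\cm f(x):=\sup_{x\in Q\in\cb}\fint_Q|f|$ and $\cm^{(p)}f:=[\cm(|f|^p)]^{1/p}$.

Let $\cp_d$ be the space of polynomials of degree at most $d$. Let $\cd_d(Q)$ consist of the bounded functions that vanish outside $Q$ and annihilate $\cp_d$. Thus $\cd_d:=\bigcup_Q\cd_d(Q)$ is the space of finite linear combinations of bounded atoms. We denote by $P_Qg\in\cp_d$ the polynomial for which $(g-P_Qg)\one_Q$ annihilates $\cp_d$. An affine change of variables gives
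\begin{equation}\label{proj}
\sup_Q|P_Qg|\ls\fint_Q|g|.
\end{equation}

\begin{definition}
A quasi-normed space $X$ of measurable functions, identified almost everywhere, is a \emph{ball quasi-Banach function space} if $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$, if $0\le f_k\uparrow f$ implies $\|f_k\|_X\uparrow\|f\|_X$ (the Fatou property), and if $\one_Q\in X$ for all $Q\in\cb$. Here $\|f\|_X:=\infty$ for $f\notin X$. The space $X^p$ is defined by $\|f\|_{X^p}:=\||f|^p\|_X^{1/p}$. A function $f\in X$ has an \emph{absolutely continuous quasi-norm} if $\|f\one_{E_k}\|_X\to0$ whenever $E_k\downarrow\emptyset$.
\end{definition}

From now on, $X$ is such a space. We call it \emph{normed} if $\|\cdot\|_X$ satisfies the triangle inequality. By the Aoki--Rolewicz theorem and the Fatou property, $\|\sum_m|u_m|\|_X^\beta\ls\sum_m\|u_m\|_X^\beta$ for some $\beta>0$. We use this to sum series whose terms decay geometrically. If $h$ has an absolutely continuous quasi-norm, $|u_k|\le h$, and $u_k\to0$ almost everywhere, then $\|u_k\|_X\to0$.

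As in \cite{lyy}, put $\varphi_k:=b^{-k}\varphi(A^{-k}\cdot)$ and, for $N\in\nn$ and $f\in\cs'$,
\begin{gather*}
\|\varphi\|_{\cs_N}:=\sup_{|\alpha|\le N}\sup_x\max\{1,\rho(x)^N\}|\partial^\alpha\varphi(x)|,\\
M_Nf(x):=\sup\{|f*\varphi_k(y)|:\ \varphi\in\cs,\ \|\varphi\|_{\cs_N}\le1,\ k\in\zz,\ y\in x+B_k\}.
\end{gather*}
The space $H^A_{X,N}$ consists of all $f\in\cs'$ with finite quasi-norm $\|M_Nf\|_X$. The function $M_Nf$ is lower semicontinuous, and $|f|\ls M_Nf$ almost everywhere if $f$ is bounded.

Let $\ep_N:=b^{-1}\|A\|^{-N}$. For $\theta\in C_c^\infty$ and $m\in\zz_+$, we have $\theta_k=(\theta_{-m})_{k+m}$ and $\|\theta_{-m}\|_{\cs_N}\le C_\theta\ep_N^{-m}$. Hence
\begin{equation}\label{aperture}
|f*\theta_k(y)|\le C_\theta\,\ep_N^{-m}M_Nf(x)\qquad\text{if }x-y\in B_{k+m}.
\end{equation}
Moreover,
\begin{equation}\label{embed}
|\langle f,\varphi\rangle|\le\|\varphi\|_{\cs_N}\inf_{B_0}M_Nf\ls\|\varphi\|_{\cs_N}\|M_Nf\|_X,
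\end{equation}
and $M_Nf\le\liminf_kM_Nf_k$ if $f_k\to f$ in $\cs'$. By the Fatou property, $H^A_{X,N}$ is therefore complete. By the Banach--Alaoglu theorem and the separability of $\cs$, its closed unit ball is weak-$*$ compact in $\cs'$.

\begin{definition}
A \emph{family} is a collection $\cf=\{(\lambda_j,Q_j)\}_j$ of \emph{heights} $\lambda_j\in[0,\infty)$ and balls $Q_j$. We put
\[
h_\cf^{[m]}:=\sup_j\lambda_j\one_{Q_j^{[m]}},\qquad h_\cf:=h_\cf^{[0]}.
\]
The family is \emph{layered} if all its heights are integer powers of $2$ and balls of equal height are pairwise disjoint. Functions $f_j$ are \emph{$d$-subordinate} to $\cf$ if $f_j\in\cd_d(Q_j)$ and $|f_j|\le\lambda_j$ for all $j$.
\end{definition}

For a layered family, $s>0$, and $E_j\subset Q_j$, summing a geometric series gives
\begin{equation}\label{geom}
\Big(\sum_j\lambda_j^s\one_{E_j}\Big)^{1/s}\le(1-2^{-s})^{-1/s}\sup_j\lambda_j\one_{E_j}.
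\end{equation}

\begin{definition}\label{doub}
The space $X$ is \emph{doubling} if $\|h_\cf^{[1]}\|_X\ls\|h_\cf\|_X$ for all finite families $\cf$. A number $\kappa\in[0,\infty)$ is \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\|h_\cf^{[m]}\|_X\ls b^{m\kappa}\|h_\cf\|_X$ for all $m\in\zz_+$ and all finite $\cf$;
\item[(b)] $\cm$ is bounded on $X^{1+\kappa}$.
\end{enumerate}
We put $d_\kappa:=\lfloor\kappa\ln b/\ln\lambda_-\rfloor$ and $\sigma_d:=\lambda_-^{-(d+1)}$. Thus $\sigma_db^\kappa<1$ for $d\ge d_\kappa$.
\end{definition}

By Lindel\"of's theorem and the Fatou property, these inequalities extend to arbitrary families. Iteration shows that a doubling space satisfies (a) for some $\kappa$. Conversely, $(h_\cf^{[m]})^p\le b^m\cm(h_\cf^p)$ for all $p>0$. So, if $\kappa$ is admissible, then $X$ is doubling and
\begin{equation}\label{growth}
\|h_\cf^{[m]}\|_X\ls b^{m(1+\kappa)}\|h_\cf\|_X.
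\end{equation}

We need the covering lemmas of Vitali and Whitney in the following forms.

\begin{lemma}\label{vit}
From a finite family $\cf$, by discarding members and rounding heights down to powers of $2$, one can obtain a layered family $\cg$ with $h_\cg\le h_\cf$ and $h_\cf^{[m]}\le2h_\cg^{[m+2\tau]}$ for all $m\in\zz_+$.
\end{lemma}

\begin{proof}
Among the balls of each rounded positive height, select disjoint ones greedily in order of decreasing level. Then apply \eqref{engulf}.
\end{proof}

\begin{lemma}\label{whit}
Every open set $\Omega\ne\rn$ is a union of countably many balls $W$ such that $W^{[3\tau]}\subset\Omega$ and $W^{[5\tau]}\not\subset\Omega$, and such that the balls $W^{[3\tau]}$ split into at most $C_A$ collections of disjoint balls. The constant $C_A$ does not depend on $\Omega$.
\end{lemma}

\begin{proof}
For $x\in\Omega$, let $l(x)$ be the largest integer with $x+B_{l(x)+4\tau}\subset\Omega$. If $z\in x+B_{l(x)+3\tau}$, then $z+B_{l(x)+3\tau}\subset\Omega$ and $z+B_{l(x)+5\tau+1}\not\subset\Omega$, so $|l(z)-l(x)|\le\tau$.

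Take a maximal disjoint collection of balls $x_j+B_{l(x_j)-3\tau}$, and put $W_j:=x_j+B_{l(x_j)}$. For $x\in\Omega$, the ball $x+B_{l(x)-3\tau}$ meets some $W_j^{[-3\tau]}$. Then $l(x)\le l(x_j)+2\tau$, and so $x\in W_j$.

If $W_j^{[3\tau]}$ meets $W_i^{[3\tau]}$, their levels differ by at most $2\tau$. Comparing volumes bounds the number of such $i$ for each $j$. A greedy coloring completes the proof.
\end{proof}

We call these balls the \emph{Whitney balls} of $\Omega$. A union of at most $C_A$ layered families is called \emph{almost layered}.

\section{Atomic Decompositions and the Doubling Condition}\label{s3}

In this section, we determine the spaces $X$ for which the Hardy space is well defined.

\begin{theorem}\label{tA}
For any ball quasi-Banach function space $X$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ is doubling.
\item[\rm(ii)] There is an $N$ such that $H^A_{X,N'}=H^A_{X,N}\ne\{0\}$ for all $N'\ge N$.
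\item[\rm(iii)] There are $d$ and $N$ such that $\|M_N(\sum_jf_j)\|_X\ls\|h_\cf\|_X$ whenever the $f_j$ are $d$-subordinate to a finite layered family $\cf$.
\end{enumerate}
If $\kappa$ is admissible, then {\rm(ii)} and {\rm(iii)} hold for all $d\ge d_\kappa$ and $N\ge d_\kappa+2$.
\end{theorem}

The proof requires three lemmas. For a countable family $\cf$, define
\begin{gather*}
\Theta_k:=\sum_{\ell(Q_j)\ge k}\lambda_j\one_{Q_j},\qquad
\ca_m(x):=\sup_{k\in\zz}\fint_{x+B_{k+m}}\Theta_k,\\
\ca_\cf^d:=\sum_{m=0}^\infty(m+1)\sigma_d^m\ca_m.
\end{gather*}

\begin{lemma}\label{point}
Let $N\ge d+2$, let $\cf$ be finite, and let $f_j\in\cd_d(Q_j)$ satisfy $\|f_j\|_{L^1}\le\lambda_j|Q_j|$. Then
\begin{equation}\label{pt}
M_N\Big(\sum_jf_j\Big)\ls\ca_\cf^d+\sum_j\one_{Q_j^{[\tau]}}\cm f_j.
\end{equation}
If $|f_j|\le\lambda_j$ for all $j$, the last sum can be omitted. Moreover, for countable $\cf$,
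\begin{align}
\ca_m&\le2h_\cf^{[m+\tau]}&&\text{if $\cf$ is layered},\label{Aa}\\
\ca_m&\ls b^{m(1/p-1)}\Big[\cm\Big(\sum_j\lambda_j^p\one_{Q_j}\Big)\Big]^{1/p}&&\text{for every }p\in(0,1].\label{Ab}
\end{align}
\end{lemma}

\begin{proof}
Let $\|\varphi\|_{\cs_N}\le1$ and $y\in x+B_k$. Put $\omega(z):=b^{-k}[1+b^{-k}\rho(x-z)]^{-N}$, so that $|\varphi_k(y-z)|\ls\omega(z)$. With $m_j:=\max\{k-\ell(Q_j),0\}$, consider the estimate
\begin{equation}\label{one}
|f_j*\varphi_k(y)|\ls\sigma_d^{m_j}\lambda_j\int_{Q_j}\omega.
\end{equation}

If $m_j>0$, then $\omega$ is comparable to a constant on $Q_j$, and $A^{-k}Q_j$ has diameter $\ls\lambda_-^{-m_j}$. Subtracting from $\varphi$ a Taylor polynomial of degree $d$ gives \eqref{one}.

Now let $m_j=0$. If $|f_j|\le\lambda_j$, then \eqref{one} is immediate. It also holds if $x\notin Q_j^{[\tau]}$, because $\omega$ is then again comparable to a constant on $Q_j$. In the remaining case, we use $|f_j*\varphi_k(y)|\ls\cm f_j(x)$.

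Since $b^{-(N-1)}\le\sigma_d$, the right-hand sides of \eqref{one} add up to at most
\[
\sum_{m\ge0}\sigma_d^m\int\omega\,\Theta_{k-m}
\ls\sum_{m,i\ge0}\sigma_d^mb^{-i(N-1)}\fint_{x+B_{k+i}}\Theta_{k-m}\le\ca_\cf^d(x).
\]
This proves \eqref{pt} and the assertion following it.

If $\ell(Q_j)\ge k$ and $Q_j$ meets $x+B_{k+m}$, then $x\in Q_j^{[m+\tau]}$, and so $\lambda_j\le h_\cf^{[m+\tau]}(x)$. Together with \eqref{geom}, this gives \eqref{Aa}. It also gives $\ca_m\le(h_\cf^{[m+\tau]})^{1-p}\cm G$ with $G:=\sum_j\lambda_j^p\one_{Q_j}$. Since $(h_\cf^{[m+\tau]})^p\le b^{m+\tau}\cm G$, we obtain \eqref{Ab}.
\end{proof}

In the next two lemmas, $\kappa$ is admissible, $d\ge d_\kappa$, and $N\ge d_\kappa+2$.

\begin{lemma}\label{rec}
Let $\cf$ be almost layered, with $h_\cf\in X$. Then $\|\ca_\cf^{d_\kappa}\|_X\ls\|h_\cf\|_X$. If the $f_j$ are $d$-subordinate to $\cf$, then $\sum_jf_j$ converges in $\cs'$, and every subseries has grand maximal function $\ls\ca_\cf^{d_\kappa}$. Moreover, for $\varphi\in\cs$,
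\begin{equation}\label{test}
\sum_j\lambda_j\inf_{P\in\cp_d}\int_{Q_j}|\varphi-P|\ls\|\varphi\|_{\cs_N}\|h_\cf\|_X.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\cf$ is layered. We have $\|\ca_m\|_X\ls b^{m\kappa}\|h_\cf\|_X$. In case (a) of Definition \ref{doub}, this follows from \eqref{Aa}. In case (b), it follows from \eqref{geom} and \eqref{Ab} with $p=1/(1+\kappa)$. Since $\sigma_{d_\kappa}b^\kappa<1$, the first assertion follows.

Lemma \ref{point} now handles finite sums. The $j$th term of \eqref{test} is the supremum of $|\int f_j\varphi|$ over all subordinate $f_j$. So \eqref{test} follows by applying \eqref{embed} to finite sums with suitable unimodular coefficients. This gives the convergence of the series, and the pointwise bound passes to the limit.
\end{proof}

It will be important that the balls in the following decomposition depend only on a majorant of $M_Nf$.

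\begin{lemma}\label{dec}
Let $h:\rn\to[0,\infty]$ be lower semicontinuous and belong to $X$. Put $\lambda_0:=\inf h$, $Q_0:=\rn$, and $\ck_h:=\{f\in\cs':M_Nf\le h\text{ everywhere}\}$. There are an almost layered family $\{(\lambda_j,Q_j)\}_{j\ge1}$ and maps $\Pi_j:\ck_h\to L^\infty$, $j\ge0$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $h/2\le\sup_{j\ge0}\lambda_j\one_{Q_j}\le h$.
\item[\rm(ii)] $|\Pi_jf|\ls\lambda_j$ for $j\ge0$, $\Pi_jf\in\cd_d(Q_j)$ for $j\ge1$, and $f=\sum_{j\ge0}\Pi_jf$ in $\cs'$.
\item[\rm(iii)] If $f_\nu\in\ck_h$ and $f_\nu\to f$ in $\cs'$, then $\Pi_jf_\nu\to\Pi_jf$ weak-$*$ in $L^\infty$ for each $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\phi\in C_c^\infty(B_0)$ with $\int\phi P=P(0)$ for all $P\in\cp_d$. Put $\psi:=\phi_{-1}-\phi$, $\zeta:=\phi_{-1}+\phi$, and $\Phi:=\phi*\phi$. Then $\psi_k\in\cd_d(B_k)$ and $\psi_k*\zeta_k=\Phi_{k-1}-\Phi_k$.

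\emph{Step 1: the regions.} Let $F_i:=\{h\le2^i\}$ and $Z_i^k:=F_i+B_{k+6\tau}$. By \eqref{aperture}, every $f\in\ck_h$ satisfies
\begin{equation}\label{onZ}
|\zeta_k*f|+|\Phi_{k-1}*f|+|\Phi_k*f|\ls2^i\quad\text{on }Z_i^k.
\end{equation}
For each $i$ with $F_i\ne\emptyset$, list the Whitney balls of $\{h>2^i\}$ as $W_{i,1},W_{i,2},\ldots$. Put
\[
Y_{i,l}^k:=(W_{i,1}\cup\dots\cup W_{i,l})+B_{k+\tau},\qquad Y_{i,0}^k:=\emptyset.
\]
Enumerate the pairs $(i,l)$ by $j\ge1$, and set
\[
\lambda_j:=2^i,\qquad Q_j:=W_{i,l}^{[3\tau]},\qquad
R_j^k:=(Z_{i+1}^k\setminus Z_i^k)\cap(Y_{i,l}^k\setminus Y_{i,l-1}^k).
\]
If $\lambda_0=0$, let $R_0^k:=\emptyset$. Otherwise, let $R_0^k:=Z_{i_0}^k$, where $i_0$ is the least index with $F_{i_0}\ne\emptyset$; note that $2^{i_0}\le2\lambda_0$.

Property (i) is now clear. For fixed $k$, the sets $R_j^k$ are disjoint. They cover $\rn$ except, when $\lambda_0=0$, for $\bigcap_iZ_i^k$, on which $\zeta_k*f=0$ by \eqref{onZ}.

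Let $j\ge1$, $y\in R_j^k$, and $W:=W_{i,l}$. If $k\ge\ell(W)$, then $y$ differs from the center of $W$ by an element of $B_{k+2\tau}$. Since $W^{[5\tau]}$ meets $F_i$, this would give $y\in Z_i^k$, which is false. Hence $k<\ell(W)$, and consequently $y+B_k\subset Q_j$.

\emph{Step 2: truncated sums.} For $K\in\nn$ and $j\ge0$, define
\[
S_j^Kf(x):=\sum_{|k|\le K}\int_{R_j^k}\psi_k(x-y)\,(\zeta_k*f)(y)\,dy.
\]
Then $S_j^Kf\in\cd_d(Q_j)$ for $j\ge1$, and
\begin{equation}\label{tele}
\Phi_{-K-1}*f-\Phi_K*f=\sum_{j\ge0}S_j^Kf.
\end{equation}
This series is dominated by the locally bounded function $\sum_{|k|\le K}|\psi_k|*|\zeta_k*f|$. We claim that
\begin{equation}\label{bdd}
|S_j^Kf|\ls\lambda_j\qquad\text{uniformly in $j$ and $K$.}
\end{equation}

Fix $x$. Let $E\subset\rn$ and $a\ge\tau$. If $x+B_k$ meets $E+B_{k+a}$, then $x\in E+B_{k+a+\tau}$, and so $x+B_{k'}\subset E+B_{k'+a}$ for all $k'\ge k+2\tau$. Now $R_j^k$ is a Boolean combination of at most four sets of the form $E+B_{k+a}$. After removing at most $8\tau$ values of $k$, we can therefore split $[-K,K]\cap\zz$ into at most five intervals, on each of which either $x+B_k\subset R_j^k$ throughout or $(x+B_k)\cap R_j^k=\emptyset$ throughout.

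By \eqref{onZ}, each removed value contributes $\ls\lambda_j$. An interval of the second kind contributes nothing. An interval $[k_1,k_2]$ of the first kind contributes $\Phi_{k_1-1}*f(x)-\Phi_{k_2}*f(x)$, which is $\ls\lambda_j$ in modulus by \eqref{onZ}. This proves \eqref{bdd}.

\emph{Step 3: the limit.} Let $j\ge1$ and $\varphi\in C_c^\infty$. The $k$th summand of $S_j^Kf$ vanishes for $k\ge\ell(Q_j)$. For $k\le0$, its integral against $\varphi$ is at most $C_\varphi\lambda_j|Q_j|\lambda_-^k$, because $\int\psi=0$. By \eqref{bdd}, $S_j^Kf$ therefore has a weak-$*$ limit $\Pi_jf\in\cd_d(Q_j)$. These bounds are uniform on $\ck_h$, and each summand depends sequentially continuously on $f\in\ck_h$ by bounded convergence. This gives (iii) for $j\ge1$.

Put $\Pi_0f:=f-\sum_{j\ge1}\Pi_jf$. By \eqref{tele}, \eqref{bdd}, and \eqref{test},
\begin{equation}\label{pi0}
\langle\Pi_0f,\varphi\rangle=\lim_{K\to\infty}\int(\Phi_K*f+S_0^Kf)\varphi.
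\end{equation}
We have $|\Phi_K*f(x)|\ls\inf_{x+B_K}h$, and this infimum tends to $\lambda_0$ locally uniformly. Hence $\Pi_0f$ is a function with $|\Pi_0f|\ls\lambda_0$. Finally, (iii) for $j=0$ follows from the case $j\ge1$ and \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Let $\kappa$ be admissible, $d\ge d_\kappa$, and $N'\ge N\ge d_\kappa+2$. Lemma \ref{rec} gives (iii) and shows that $\cd_d\subset H^A_{X,N}$. Given $f\in H^A_{X,N'}$, apply Lemma \ref{dec} with $N'$ and $h:=M_{N'}f$. Lemma \ref{rec} then yields $M_Nf\ls\lambda_0+\ca_\cf^{d_\kappa}$ for the resulting family $\cf$, and so $\|M_Nf\|_X\ls\|M_{N'}f\|_X$. Since $M_{N'}f\le M_Nf$, this proves (ii).

For the converse implications, Lemma \ref{vit} shows that it suffices to prove
\begin{equation}\label{goal}
\|h_\cf^{[m]}\|_X\le C_m\|h_\cf\|_X\qquad\text{for all $m\in\zz_+$ and all finite layered }\cf.
\end{equation}

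Given $d$, fix a real nonzero $a\in C_c^\infty(B_0)\cap\cd_d$ with $|a|\le1$. For $Q_j=x_j+B_{k_j}$, put $v_j:=\lambda_ja(A^{-k_j}(\cdot-x_j))$. Following Bang \cite{bang}, choose signs $\epsilon_j$ that maximize the $L^2$ norm of $f:=\sum_j\epsilon_jv_j$. The inequality $\|f-2\epsilon_jv_j\|_{L^2}\le\|f\|_{L^2}$ gives $|\int fv_j|\ge\|v_j\|_{L^2}^2$. With $\theta:=a(-\cdot)$, this says that $|f*\theta_{k_j}(x_j)|\ge\lambda_j\|a\|_{L^2}^2$. By \eqref{aperture},
\begin{equation}\label{lower}
G:=\sup_{m\ge0}\ep_N^mh_\cf^{[m]}\ls M_Nf.
\end{equation}
Thus (iii) implies \eqref{goal}.

Now assume (ii). Applying \eqref{aperture} to a nonzero element of $H^A_{X,N}$ shows that $\sup_{m\ge0}\ep_N^m\one_{y+B_m}\in X$ for some $y$. Since $\cf$ is finite, it follows that $G\in X$.

Choose $d$ with $\sigma_d<\ep_N$, and let $N':=\max\{N,d+2\}$. By the open mapping theorem, the quasi-norms of $H^A_{X,N}$ and $H^A_{X,N'}$ are equivalent. So \eqref{lower} and Lemma \ref{point} give, with constants independent of $m_0\in\nn$,
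\[
\|G\|_X\ls\|M_{N'}f\|_X\ls\|h_\cf^{[m_0+\tau]}\|_X+\sum_{m>m_0}(m+1)\Big(\frac{\sigma_d}{\ep_N}\Big)^m\|G\|_X.
\]
For a large $m_0$, independent of $\cf$, the last term can be absorbed. Hence $\|h_\cf^{[m]}\|_X\ls\ep_N^{-m}\|h_\cf^{[m_0+\tau]}\|_X$ for all $m\ge0$. Applying this to the layered family $\{(\lambda_j,Q_j^{[-m_0-\tau]})\}_j$ proves \eqref{goal}, and with it the theorem.
\end{proof}

\section{Duality between $\HX$ and $\LX$}\label{s4}

In this section and the next, unless stated otherwise, $X$ is doubling, $\kappa$ is admissible, $d\ge d_\kappa$, $N\ge d_\kappa+2$, and $\HX:=H^A_{X,N}$. For $g\in L^1_{\rm loc}$ and $q\in(1,\infty]$, let
\[
\osc_{q'}(g,Q):=|Q|\inf_{P\in\cp_d}\Big(\fint_Q|g-P|^{q'}\Big)^{1/q'}.
\]
By the Hahn--Banach theorem,
\begin{equation}\label{osc}
\osc_{q'}(g,Q)=\sup\Big\{\Big|\int fg\Big|:\ f\in\cd_d(Q),\ \|f\|_{L^q}\le|Q|^{1/q}\Big\},
\end{equation}
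where both sides may be infinite if $q<\infty$.

\begin{definition}
The space $\LX$ consists of all $g\in L^1_{\rm loc}$, modulo $\cp_d$, such that
\[
\|g\|_{\LX}:=\sup_\cf\frac1{\|h_\cf\|_X}\sum_j\lambda_j\osc_1(g,Q_j)<\infty,
\]
where $\cf$ runs over the nonempty finite layered families.

We say that $f_\nu\to f$ \emph{dominatedly} if $f_\nu\to f$ in $\cs'$ and $\sup_\nu M_Nf_\nu\in X$. A functional $L\in(\HX)^*$ is \emph{normal} if $L(f_\nu)\to L(f)$ for all such sequences.
\end{definition}

Normal functionals play for $\HX$ the role that the associate space plays for a Banach function space.

\begin{theorem}\label{tB}
\begin{enumerate}
\item[\rm(i)] For $g\in\LX$, the functional $f\mapsto\int fg$ on $\cd_d$ has a unique normal extension $L_g$ to $\HX$, and $\|L_g\|\sim\|g\|_{\LX}$.
\item[\rm(ii)] Every normal functional equals $L_g$ for a unique $g\in\LX$.
\item[\rm(iii)] There is a bounded projection of $(\HX)^*$ onto the normal functionals. If $\one_Q$ has an absolutely continuous quasi-norm for every ball $Q$, its kernel is the annihilator $\cd_d^\perp$, so that $(\HX)^*=\LX\oplus\cd_d^\perp$.
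\end{enumerate}
\end{theorem}

If the constant function $1$ belongs to $X$, we first normalize $g$. In this case, $\osc_1(g,B_k)\le\|g\|_{\LX}\|1\|_X$ for all $k\in\nn$. The polynomials attaining these infima are bounded in $L^1(B_0)$, so a subsequence converges to some $P\in\cp_d$. By Fatou's lemma, after replacing $g$ by $g-P$ we have
\begin{equation}\label{L1}
\|g\|_{L^1}\le\|g\|_{\LX}\|1\|_X.
\end{equation}
We always use this representative. If $1\notin X$, then $\lambda_0=0$ and $\Pi_0=0$ in Lemma \ref{dec}.

\begin{lemma}\label{pair}
Let $g\in\LX$. In the notation of Lemma \ref{dec}, put $L^h(f):=\sum_{j\ge0}\int g\,\Pi_jf$ for $f\in\ck_h$. Then $|L^h(f)|\ls\|g\|_{\LX}\|h\|_X$, and $L^h$ is sequentially continuous on $\ck_h$ for convergence in $\cs'$. Moreover, $L^h(f)=\int fg$ for $f\in\ck_h\cap\cd_d$.
\end{lemma}

\begin{proof}
The terms are bounded by $C\lambda_0\|g\|_{L^1}$ for $j=0$ (by zero if $\lambda_0=0$) and by $C\lambda_j\osc_1(g,Q_j)$ for $j\ge1$. By \eqref{L1} and Lemma \ref{dec}(i), these bounds have sum $\ls\|g\|_{\LX}\|h\|_X$. The continuity then follows from Lemma \ref{dec}(iii).

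Let $f\in\ck_h\cap\cd_d$. For large $K$, we have $\Phi_K*f\in\cd_d(B_{K+2\tau})$, and $|\Phi_K*f|\le C_fb^{-K}\sigma_d^K$ by Taylor's formula. Hence, by \eqref{growth},
\[
\Big|\int(\Phi_K*f)g\Big|\le C_fb^{-K}\sigma_d^K\|\one_{B_{K+2\tau}}\|_X\|g\|_{\LX}\le C_{f,g}(\sigma_db^\kappa)^K\to0.
\]
The functions $\Phi_{-K-1}*f$ are uniformly bounded, are supported in a fixed ball, and tend to $f$ in $L^1$. So their integrals against $g$ tend to $\int fg$.

The series in \eqref{tele} now has a bounded, compactly supported majorant, and may be integrated termwise against $g$. For every $j\ge0$, we have $S_j^Kf\to\Pi_jf$ weak-$*$; for $j=0$, use \eqref{pi0}. By \eqref{bdd} and the summable bounds above, we may let $K\to\infty$ termwise. This gives $\int fg=L^h(f)$.
\end{proof}

\begin{lemma}\label{local}
Suppose that $\one_{Q^{[\tau]}}$ has an absolutely continuous quasi-norm. If $u_\nu\in\cd_d(Q)$ are uniformly bounded and $\|u_\nu\|_{L^1}\to0$, then $\|u_\nu\|_{\HX}\to0$.
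\end{lemma}

\begin{proof}
By \eqref{pt} and Lemma \ref{rec}, $\|u_\nu\|_{\HX}\le C_Q\|u_\nu\|_{L^1}+C\|\one_{Q^{[\tau]}}\cm u_\nu\|_X$. The functions $\cm u_\nu$ are uniformly bounded and tend to zero in measure, so the last term tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
For $f\in\ck_h$ and $k\in\nn$, put
\begin{equation}\label{approx}
u_k:=\one_{B_k}\Pi_0f-\one_{B_{2k}}P_{B_{2k}}(\one_{B_k}\Pi_0f)+\sum_{1\le j\le k}\Pi_jf\in\cd_d.
\end{equation}
By \eqref{proj}, the polynomial term is $O(b^{-k}\lambda_0)$. By Lemma \ref{rec}, $u_k\to f$ dominatedly. In particular, a normal functional is determined by its values on $\cd_d$.

Let $g\in\LX$. If $v_k\in\cd_d$ and $v_k\to f$ dominatedly, then $\int v_kg$ converges, by Lemma \ref{pair} with the majorant $\sup_kM_Nv_k$. Interlacing two such sequences shows that the limit depends only on $f$. Call it $L_g(f)$; it is linear in $f$. The choice \eqref{approx} shows that $L_g=L^h$ on $\ck_h$ for every $h$. Hence $L_g$ is normal, and taking $h=M_Nf$ gives $\|L_g\|\ls\|g\|_{\LX}$.

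Now let $L\in(\HX)^*$. Choose $e_\alpha\in L^\infty(B_0)$, $|\alpha|\le d$, biorthogonal to the monomials $x^\alpha$. For bounded, compactly supported $u$, put
\[
\widetilde L(u):=L\Big(u-\sum_{|\alpha|\le d}e_\alpha\int u(x)x^\alpha\,dx\Big).
\]
This functional is bounded on each $L^\infty(Q)$ and equals $L$ on $\cd_d$. By the Yosida--Hewitt theorem \cite{yh}, $L^\infty(Q)^*$ is the $\ell^1$-direct sum of $L^1(Q)$ and the purely finitely additive measures. This splitting commutes with restriction to subsets. The $L^1$ parts of $\widetilde L$ therefore define a function $g_L\in L^1_{\rm loc}$, depending linearly on $L$.

Let $\|L\|_Q$ be the norm of $L$ on $\cd_d(Q)$ with respect to the $L^\infty$ norm. A norm-preserving extension to $L^\infty(Q)$ differs from $\widetilde L$ by integration against some $P\in\cp_d$. Taking $L^1$ parts gives $\osc_1(g_L,Q)\le\|L\|_Q$. For a finite layered family, Lemma \ref{rec} yields
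\[
\sum_j\lambda_j\|L\|_{Q_j}=\sup\Big|L\Big(\sum_jf_j\Big)\Big|\ls\|L\|\,\|h_\cf\|_X,
\]
where the supremum is over all $d$-subordinate $f_j$. Thus $\|g_L\|_{\LX}\ls\|L\|$.

If $L=L_g$, then $g_L-g\in\cp_d$. This completes the proof of (i) and shows that $L\mapsto L_{g_L}$ is a bounded projection.

If $L$ is normal, then $\widetilde L(\one_{E_k})\to0$ for bounded sets $E_k\downarrow\emptyset$. So $\widetilde L$ is countably additive on each ball, and $L=L_{g_L}$ on $\cd_d$, hence everywhere. This proves (ii).

Under the additional hypothesis in (iii), Lemma \ref{local} gives the same countable additivity for every $L$. Hence $L-L_{g_L}\in\cd_d^\perp$. Conversely, $L\in\cd_d^\perp$ implies $\widetilde L=0$. This proves (iii).
\end{proof}

We next decide when there are no other functionals. Let $U$ be the closed unit ball of $\HX$. The \emph{Banach envelope} of $\HX$ is its completion under the Minkowski functional of the convex hull of $U$. It has the same dual as $\HX$.

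\begin{theorem}\label{tC}
Consider the following statements.
\begin{enumerate}
\item[\rm(i)] $(\HX)^*=\{L_g:g\in\LX\}$.
\item[\rm(ii)] The Banach envelope of $\HX$ is separable.
\item[\rm(iii)] $\HX$ is separable.
\item[\rm(iv)] Every nonnegative lower semicontinuous function in $X$ has an absolutely continuous quasi-norm.
\end{enumerate}
Then {\rm(iv)}$\Leftrightarrow${\rm(iii)}$\Rightarrow${\rm(ii)}$\Leftrightarrow${\rm(i)}, and {\rm(iv)} implies that $\cd_d$ is dense in $\HX$. If $X$ is normed, all four statements are equivalent.
\end{theorem}

We use a category argument of Vitali--Hahn--Saks type. Let $\cf=\{(\lambda_j,Q_j)\}_{j\ge1}$ be almost layered, let $Q_0:=\rn$, and let $\lambda_0\ge0$ satisfy $\lambda_0+h_\cf\in X$. Let $Z$ be the disjoint union of the sets $Q_j$, $j\ge0$, and let $\mu$ be a probability measure on $Z$ equivalent to Lebesgue measure. By Lemma \ref{rec},
\[
Tu:=\lambda_0u_0+\sum_{j\ge1}\lambda_j(u_j-P_{Q_j}u_j)\one_{Q_j},\qquad u=(u_j)_{j\ge0},
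\]
defines a bounded operator $T:L^\infty(Z)\to\HX$.

\begin{lemma}\label{baire}
Let $V\subset\HX$ be a countable union of compact subsets of $\cs'$. If countably many translates of $V$ cover $\HX$, then $T\one_E\in V-V$ whenever $\mu(E)$ is small enough.
\end{lemma}

\begin{proof}
For $\varphi\in\cs$, the number $\langle Tu,\varphi\rangle$ is the integral of $u$ against the function equal to $\lambda_0\varphi$ on $Q_0$ and to $\lambda_j(\varphi-P_{Q_j}\varphi)$ on $Q_j$. This function is integrable by \eqref{proj} and \eqref{test}. So $E\mapsto T\one_E$ is continuous from the measure algebra of $\mu$, a complete metric space, into $\cs'$.

By Baire's theorem, a neighborhood of some set $E_0$ is mapped into a single translate of $V$. Now use $\one_E=\one_{E_0\cup E}-\one_{E_0\setminus E}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
Clearly (iii) implies (ii), and the two coincide for normed $X$. Fix a countable set $\mathcal C\subset\cd_d$ that contains, for each $k\in\nn$, an $L^1$-dense subset of $\{u\in\cd_d(B_k):|u|\le1\}$.

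(i)$\Rightarrow$(ii). If $L_g$ vanishes on $\mathcal C$, it vanishes on $\cd_d$, and hence everywhere. By the Hahn--Banach theorem, the span of $\mathcal C$ is dense in the envelope.

(ii)$\Rightarrow$(i). The convex hull of $U$ is a countable union of compact subsets of $\cs'$, and Lemma \ref{baire} applies to each of its positive multiples. So, for $L\in(\HX)^*$, we have $L(T\one_E)\to0$ as $\mu(E)\to0$. Thus $L\circ T$ is weak-$*$ continuous on $L^\infty(Z)$ for every $T$ as above.

Families with one ball show that $L$ is weak-$*$ continuous on each $\cd_d(Q)$. Hence $\widetilde L$ is countably additive on each ball, and $L=L_{g_L}$ on $\cd_d$. Given $f\in\HX$, take the operator $T$ attached to the family of Lemma \ref{dec} with $h=M_Nf$. The functions $u_k$ in \eqref{approx} are the images under $T$ of a bounded, almost everywhere convergent sequence whose limit is mapped to $f$. Therefore $L(f)=\lim_kL(u_k)=L_{g_L}(f)$.

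(iv)$\Rightarrow$(iii). If $y\in B_{k+\tau+1}\setminus B_{k+\tau}$, then $Q:=y+B_k$ misses $B_k$ and $B_k\subset Q^{[2\tau+1]}$. So $\|\one_{B_k}\|_X\ls\|\one_{\rn\setminus B_k}\|_X$, and (iv) forces $1\notin X$.

Thus every $f\in\HX$ equals $\sum_{j\ge1}\Pi_jf$, with $h=M_Nf$. Since $\sum_j\lambda_j\one_{Q_j}\ls h$, condition (iv) gives $\|\sup_{j>J}\lambda_j\one_{Q_j}\|_X\to0$. By Lemma \ref{rec}, the series converges in $\HX$. Hence $\cd_d$ is dense and, by Lemma \ref{local}, so is the span of $\mathcal C$.

(iii)$\Rightarrow$(iv). Let $h\in X$ be nonnegative and lower semicontinuous, and let $T$ be attached to the family of Lemma \ref{dec}. Lemma \ref{baire}, applied to the multiples of $U$, shows that $\|T\one_E\|_{\HX}\to0$ as $\mu(E)\to0$.

Partition $\{0<h<\infty\}$ into sets $S_j\subset Q_j$, $j\ge0$, with $h\le2\lambda_j$ on $S_j$. Let $G\subset\rn$ be measurable. For $j\ge1$, Lyapunov's convexity theorem splits $S_j\cap G$ into sets $E_j^+$ and $E_j^-$ with $\one_{E_j^+}-\one_{E_j^-}\in\cd_d$. Put $E_0^+:=S_0\cap G$ and $E_0^-:=\emptyset$. Let $E^\pm\subset Z$ be the disjoint union of the sets $E_j^\pm$ with $j\le J$. Then
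\[
|T\one_{E^+}-T\one_{E^-}|=\sum_{j\le J}\lambda_j\one_{S_j\cap G}.
\]
Letting $J\to\infty$ and using the Fatou property, we obtain
\[
\|h\one_G\|_X\ls\sup\Big\{\|T\one_E\|_{\HX}:\ E\subset\bigsqcup_{j\ge0}(Q_j\cap G)\Big\}.
\]
The right-hand side tends to zero as $G\downarrow\emptyset$. This finishes the proof.
\end{proof}

\begin{corollary}
Let $X$ be any normed ball quasi-Banach function space, not assumed to be doubling. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] For all large $d$ and $N$, we have $\cd_d\subset H^A_{X,N}$, and restriction to $\cd_d$ is an isomorphism of $(H^A_{X,N})^*$ onto $\LX$.
\item[\rm(ii)] $X$ is doubling and satisfies Theorem {\rm\ref{tC}(iv)}.
\end{enumerate}
\end{corollary}

\begin{proof}
By the Hahn--Banach theorem, (i) implies Theorem \ref{tA}(iii), so $X$ is doubling. Both implications now follow from Theorems \ref{tB} and \ref{tC}.
\end{proof}

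\section{Equivalent Characterizations of $\LX$}\label{s5}

We now compare $\LX$ with the spaces of \cite{lyy}. After rescaling the coefficients and using \eqref{proj}, the norm of $\cl^A_{X,q',d,s}$ defined there becomes
\[
\|g\|_{\cl^A_{X,q',d,s}}\sim\sup_\cf\Big\|\Big(\sum_j\lambda_j^s\one_{Q_j}\Big)^{1/s}\Big\|_X^{-1}\sum_j\lambda_j\osc_{q'}(g,Q_j),
\]
where $\cf$ runs over all nonempty finite families with positive heights.

\begin{definition}
Let $q_X\in[0,\infty]$ be the infimum of all $q\in(0,\infty)$ such that
\begin{equation}\label{Rq}
\Big\|\max_j\lambda_j\one_{E_j}\Big\|_X\ls\delta^{1/q}\|h_\cf\|_X
\end{equation}
for all $\delta\in(0,1]$, all finite layered $\cf$, and all measurable $E_j\subset Q_j$ with $|E_j|\le\delta|Q_j|$. Here $\inf\emptyset:=\infty$.
\end{definition}

For example, $q_{L^p}=p$.

\begin{theorem}\label{tD}
Let $s\in(0,1]$ and $q\in(1,\infty]$. Then
\begin{equation}\label{same}
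\cl^A_{X,q',d,s}=\LX\qquad\text{with equivalent norms}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $q=\infty$, $\cm$ is bounded on $X^{1+\kappa}$, and $s\le1/(1+\kappa)$;
\item[\rm(ii)] $q=\infty$ and $A\Delta$ is a scalar multiple of $\Delta$, as for $A=2I$;
\item[\rm(iii)] $q>q_X$.
\end{enumerate}
Conversely, if $X$ is normed and $q<\infty$, then \eqref{same} implies $q>q_X$.
\end{theorem}

For the converse, we need a way to bound $q_X$. For a bounded measurable set $E$ and $\delta\in(0,1)$, put $E(\delta):=\{\cm\one_E>\delta\}$. This is a bounded open set containing almost all of $E$.

\begin{lemma}\label{iter}
There is a constant $c\in(0,1)$ such that, for all $\delta,\eta\in(0,1)$,
\begin{equation}\label{halo}
(E(\delta))(\eta)\subset E(c\delta\eta).
\end{equation}
Moreover, let $\delta_0,\theta\in(0,1)$ and $J\in\nn$, and suppose that
\begin{equation}\label{gain}
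\Big\|\max_i2^i\one_{E_i}\Big\|_X\le\theta\Big\|\max_i2^i\one_{E_i(\delta_0)}\Big\|_X
\end{equation}
for all finite collections of bounded measurable sets $E_i$ whose indices lie in one residue class modulo $J$. Then $q_X\le\ln(c\delta_0)/\ln\theta$.
\end{lemma}

\begin{proof}
Let $c\le b^{-2\tau}$, $\cm\one_E(x)\le c\delta\eta$, and $x\in R\in\cb$. By \eqref{engulf}, $E$ has density at most $\delta$ in every ball that meets $R$ and is larger than $R$. So $E(\delta)\cap R\subset\{\cm\one_{E\cap R^{[2\tau]}}>\delta\}$. By the weak type $(1,1)$ of $\cm$, this set has measure at most $Cc\eta|R|$. Taking $c$ small gives \eqref{halo}.

Now take sets as in \eqref{Rq}, and let $G_i$ be the union of those $E_j$ with $\lambda_j=2^i$. Suppose that $x$ lies in no ball $Q_j^{[2\tau]}$ of height $2^i$, and let $x\in R\in\cb$. By \eqref{engulf}, each $Q_j$ of height $2^i$ that meets $R$ lies in $R^{[2\tau]}$. These balls are disjoint, so $\cm\one_{G_i}(x)\le b^{2\tau}\delta$.

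Split the indices $i$ into residue classes and apply \eqref{gain} $k$ times, using \eqref{halo}. As long as $(c\delta_0)^k\ge b^{2\tau}\delta$, we get
\[
\Big\|\max_i2^i\one_{G_i}\Big\|_X\le C_J\theta^k\|h_\cf^{[2\tau]}\|_X.
\]
Taking the largest such $k$ proves \eqref{Rq} with $q=\ln(c\delta_0)/\ln\theta$. If no $k\ge1$ qualifies, then $\delta$ is bounded below and \eqref{Rq} is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
By \eqref{geom} and H\"older's inequality, $\|g\|_{\LX}\ls\|g\|_{\cl^A_{X,q',d,s}}$. By \eqref{osc} and Theorem \ref{tB}, the reverse inequality follows once we prove
\begin{equation}\label{synth}
\Big\|\sum_jf_j\Big\|_{\HX}\ls\Big\|\Big(\sum_j\lambda_j^s\one_{Q_j}\Big)^{1/s}\Big\|_X
\end{equation}
for all finite families with positive heights and all $f_j\in\cd_d(Q_j)$ with $\|f_j\|_{L^q}\le\lambda_j|Q_j|^{1/q}$.

In case (i), this follows from Lemma \ref{point}, using \eqref{Ab} with $p=1/(1+\kappa)$. In the other two cases it suffices to take $s=1$. We put $\Theta:=\sum_j\lambda_j\one_{Q_j}$.

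\emph{Case} (ii). Let $\cg:=\{(\inf_S\Theta,S)\}_{S\in\cb}$, so that $h_\cg\le\Theta$. Let $z\in x+B_{k+m}$. Cover $z+B_k$ by a bounded number of balls $S_\nu$ of level $k-\tau$ that meet it.

Suppose that $z\in Q_j$ and $\ell(Q_j)\ge k$. Contracting $Q_j$ towards $z$ gives a ball $y+B_k$ with $z\in y+B_k\subset Q_j$; this is where the hypothesis on $A$ is used. Any $S_\nu$ containing $y$ lies in $Q_j$. Consequently,
\[
\Theta_k(z)\le\sum_\nu\inf_{S_\nu}\Theta\ls h_\cg^{[m+3\tau]}(x).
\]
Hence $\ca_m\ls h_\cg^{[m+3\tau]}$. With $p=1/(1+\kappa)$, we also get
\[
\ca_m\ls(h_\cg^{[m+3\tau]})^{1-p}\cm(\Theta^p)\ls b^{m\kappa}\cm^{(p)}\Theta.
\]
So $\|\ca_m\|_X\ls b^{m\kappa}\|\Theta\|_X$ in both cases of Definition \ref{doub}, and Lemma \ref{point} gives \eqref{synth}.

\emph{Case} (iii). Fix $\max\{1,q_X\}<q_0<q_1<q$. We regroup the atoms into an almost layered family.

For $\eta\in(0,1)$, let $t_j$ be the largest power of $2$ with $|Q_j\cap\{\Theta\le t_j\}|\le\eta|Q_j|$. Let $\mathcal T:=\{(t_j,Q_j)\}_j$, and let $\cg$ be its subfamily given by Lemma \ref{vit}. We have
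\[
h_\cg\le\Theta+\max_{(t_j,Q_j)\in\cg}t_j\one_{Q_j\cap\{\Theta\le t_j\}}.
\]
By \eqref{Rq}, the last term has quasi-norm $\ls\eta^{1/q_0}\|h_\cg\|_X$. Fix $\eta$ so small that it can be absorbed. Since $X$ is doubling, we conclude that
\begin{equation}\label{T}
\|h_{\mathcal T}^{[6\tau]}\|_X\ls\|\Theta\|_X.
\end{equation}
By the maximality of $t_j$, the set $E_j:=Q_j\cap\{\Theta\le2t_j\}$ satisfies $|E_j|>\eta|Q_j|$.

For each power $t$ of $2$, take the Whitney balls of $\Omega_t:=\bigcup_{t_j=t}Q_j^{[6\tau]}$. Assign each $j$ with $t_j=t$ to one such ball $W$ containing the center of $Q_j$. Since $W^{[5\tau]}\not\subset\Omega_t$, we have $\ell(Q_j)\le\ell(W)$, and so $Q_j\subset W^{[\tau]}$. Let $F_{t,W}\in\cd_d(W^{[\tau]})$ be the sum of the $f_j$ assigned to $(t,W)$.

For these indices, $\sum_j\lambda_j\one_{E_j}\le2t$. Hence, if $\|v\|_{L^{q_1'}}=1$, then
\[
\int|F_{t,W}v|\le\sum_j\lambda_j|Q_j|\inf_{Q_j}\cm^{(q')}v\le\frac{2t}\eta\int_{W^{[\tau]}}\cm^{(q')}v\ls t|W|^{1/q_1},
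\]
because $q'<q_1'$. Thus $\|F_{t,W}\|_{L^{q_1}}\ls t|W|^{1/q_1}$. It follows that the set $E_{t,W}^m:=W^{[2\tau]}\cap\{\cm F_{t,W}>2^mt\}$ has measure $\ls2^{-mq_1}|W|$.

The families $\mathcal W:=\{(t,W^{[\tau]})\}$ and $\{(t,W^{[2\tau]})\}$ are almost layered, and $h_{\mathcal W}^{[\tau]}\le h_{\mathcal T}^{[6\tau]}$. By \eqref{pt} and \eqref{geom},
\[
M_N\Big(\sum_jf_j\Big)\ls\ca_{\mathcal W}^{d_\kappa}+h_{\mathcal W}^{[\tau]}+\sum_{m\ge0}2^m\max_{t,W}t\one_{E_{t,W}^m}.
\]
By \eqref{Rq} and \eqref{T}, the $m$th term of the last series has quasi-norm $\ls2^{m(1-q_1/q_0)}\|\Theta\|_X$. This, together with Lemma \ref{rec} and \eqref{T}, proves \eqref{synth}.

\emph{The converse.} Let $X$ be normed, let $q<\infty$, and assume \eqref{same}. The unit ball $U$ is convex and closed in $\cs'$. By the bipolar theorem, $\HX$ is normed by those $\varphi\in\cs$ that have norm at most $1$ as functionals. For them, $\|\varphi\|_{\cl^A_{X,q',d,s}}\ls\|\varphi\|_{\LX}\ls1$. Hence \eqref{synth} holds.

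Let $\cf$ be almost layered, and let $u_j\ge0$ be bounded, supported in $Q_j$, and such that $\fint_{Q_j}u_j^q\le1$. Apply \eqref{synth} to $\lambda_j(u_j-P_{Q_j}u_j)\one_{Q_j}$. Using \eqref{proj}, \eqref{geom}, the bound $|f|\ls M_Nf$, and the Fatou property, we get
\begin{equation}\label{pos}
\Big\|\sum_j\lambda_ju_j\Big\|_X\ls\|h_\cf\|_X.
\end{equation}

We apply this twice, with constants independent of $J\in\nn$. Let the $E_i$ be as in Lemma \ref{iter}. For $1\le k\le J$, put $\delta_k:=2^{-kq}$, and let $v_i:=\max_k2^{-k}\one_{E_i(\delta_k)}$.

First give the Whitney balls $W$ of $E_i(\delta_k)$ the height $2^{i-k}$. The resulting family is almost layered, because $(i,k)\mapsto i-k$ is injective. Since $W^{[5\tau]}\not\subset E_i(\delta_k)$, we have $\fint_W(2^k\one_{E_i})^q\ls1$. So \eqref{pos} gives
\[
J\Big\|\max_i2^i\one_{E_i}\Big\|_X\ls\Big\|\max_i2^iv_i\Big\|_X.
\]

Next give the Whitney balls $W$ of $E_i(\delta_J)$ the height $2^i$. By \eqref{halo}, $|W\cap E_i(\delta_k)|\ls(\delta_J/\delta_k)|W|$, and hence $\fint_Wv_i^q\ls J\delta_J$. So \eqref{pos} gives
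\[
\Big\|\max_i2^iv_i\Big\|_X\ls(J\delta_J)^{1/q}\Big\|\max_i2^i\one_{E_i(\delta_J)}\Big\|_X.
\]

Thus \eqref{gain} holds with $\delta_0=\delta_J$ and $\theta=CJ^{1/q-1}\delta_J^{1/q}$. Since $q>1$, we have $\theta<(c\delta_J)^{1/q}$ for large $J$. Lemma \ref{iter} now gives $q_X<q$, which completes the proof.
\end{proof}

It remains to relate $q_X$ to the hypotheses of \cite{lyy}.

\begin{proposition}\label{index}
Hypothesis {\rm(I)} implies $q_X<\infty$, and {\rm(II)} implies $q_X\le p_0$.
\end{proposition}

\begin{proof}
Assume (I), and fix $p\in(0,p_-)$. Let $G$ be bounded and measurable, and put $G^+:=G(1/(2b))$. At a density point $x$ of $G$, take the least $k$ for which $G$ has density at most $1/2$ in $x+B_k$. This density exceeds $1/(2b)$, so $x+B_k\subset G^+$. Hence $\cm\one_{G^+\setminus G}\ge1/2$ almost everywhere on $G$.

Given finitely many bounded sets $E_i$, put $G_i^0:=E_i$ and $G_i^{k+1}:=(G_i^k)^+$. These sets increase with $k$, up to null sets. Applying (I) with $u=2$ to the functions $2^{ip}\one_{G_i^{k+1}\setminus G_i^k}$, $0\le k<K$, gives
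\[
K^{1/(2p)}\Big\|\max_i2^i\one_{E_i}\Big\|_X\ls\Big\|\max_i2^i\one_{G_i^K}\Big\|_X.
\]
By \eqref{halo}, $G_i^K\subset E_i((c/(2b))^K)$. For large $K$, we obtain \eqref{gain} with $\theta=1/2$ and $J=1$. So $q_X<\infty$.

Now assume (II), and let $Y:=X^{1/\theta_0}$. For $0\le v\in Y'$ and sets as in \eqref{Rq}, H\"older's inequality and \eqref{geom} give
\[
\sum_j\lambda_j^{\theta_0}\int_{E_j}v\le\delta^{\theta_0/p_0}\sum_j\lambda_j^{\theta_0}\int_{Q_j}\cm^{((p_0/\theta_0)')}v\ls\delta^{\theta_0/p_0}\|h_\cf\|_X^{\theta_0}\|v\|_{Y'}.
\]
Since $Y''=Y$ by the Lorentz--Luxemburg theorem, \eqref{Rq} holds with $q=p_0$.
\end{proof}

\begin{corollary}\label{final}
Let $\theta_0\in(0,1]$. Let $X$ be a ball quasi-Banach function space that satisfies Theorem {\rm\ref{tC}(iv)}, and suppose that $\cm$ is bounded on $X^{1/\theta_0}$. Let $d\ge\lfloor(1/\theta_0-1)\ln b/\ln\lambda_-\rfloor$. Then
\[
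(\HX)^*=\cl^A_{X,1,d,\theta_0}.
\]
Moreover, $(\HX)^*=\cl^A_{X,q',d,s}$ for all $q>\max\{1,q_X\}$ and all $s\in(0,1]$.
\end{corollary}

\begin{proof}
Apply Theorems \ref{tB}, \ref{tC}, and \ref{tD} with $\kappa=1/\theta_0-1$.
\end{proof}

\begin{remark}
For $q>\max\{1,q_X\}$, the identity $L_g(f)=\int fg$ extends to finite sums of $L^q$ atoms, by \eqref{synth} and approximation in $L^q$. In view of Proposition \ref{index}, Corollary \ref{final} therefore contains \cite[Theorem 3.15]{lyy}.
\end{remark}

\section{Several Applications}\label{s6}

\subsection{Lorentz Spaces with Doubling Weights}

Let $w$ be locally integrable and positive almost everywhere, with $w(Q^{[1]})\ls w(Q)$ for all balls $Q$. The Vitali argument gives $w(\{h_\cf^{[1]}>t\})\ls w(\{h_\cf>t\})$. So the weighted Lorentz spaces $L^{p,u}(w)$, $p,u\in(0,\infty)$, are doubling. Their quasi-norms are absolutely continuous. Hence $(\HX)^*=\LX$ for every $A$ and all large $d$.

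No Muckenhoupt condition is needed, although without one $\cm$ is unbounded on every convexification of $X$. For isotropic weighted Lebesgue spaces, this generality goes back to \cite{st}.

\subsection{A Logarithmic Lorentz Space}

Let $\|f\|_X:=\int_0^\infty\ln(1+|\{|f|>t\}|)\,dt$. This is a rearrangement-invariant Banach function space with an absolutely continuous norm. By the Lorentz--Shimogaki theorem (see \cite[Chapter 3]{bs}), $\cm$ is bounded on $X^{1/s}$ for all $s\in(0,1)$. Corollary \ref{final} and Theorem \ref{tD}(i) give $(\HX)^*=\cl^A_{X,1,d,s}$ for all $s\in(0,1)$ and $d\ge0$.

On the other hand, $\ln(1+\delta|Q|)/\ln(1+|Q|)\to1$ as $|Q|\to\infty$, so $q_X=\infty$. Hence both (I) and (II) fail, and the exponent $1$ in $\cl^A_{X,1,d,s}$ cannot be replaced by any larger one.

\subsection{Morrey Spaces}

Let $0<u\le p<\infty$ and $\|f\|_X:=\sup_{Q\in\cb}|Q|^{1/p-1/u}\|f\|_{L^u(Q)}$. This space satisfies (I) with $p_-=u$ and (II) with any $p_0>p$; see \cite[Subsection 7.1]{lyy}. For $u<p$, it is excluded from the duality theorem there because (III) fails.

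Since $\|\one_E\|_X\le|E|^{1/p}$, Theorems \ref{tB}(iii) and \ref{tD} give
\[
(\HX)^*=\cl^A_{X,q',d,s}\oplus\cd_d^\perp
\]
for $q>\max\{1,p\}$, $s\in(0,1]$, and $d\ge\lfloor\max\{1/u-1,0\}\ln b/\ln\lambda_-\rfloor$.

\subsection{A Mixed-Norm Space}\label{mixed}

We show that Theorem \ref{tC}(i) can hold although Theorem \ref{tC}(iv) fails. Let $n=2$ and $A=2I$, let $\Delta$ be a disc, and let $p\in(0,1)$. Put
\[
\|f\|_X:=\Big(\int_{\mathbb R}\|f(\cdot,x_2)\|_{L^1\cap L^\infty}^p\,dx_2\Big)^{1/p},
\]
and define $X_1$ in the same way with $L^1$ in place of $L^1\cap L^\infty$. The operator $\cm$ is dominated by the composition of the two one-dimensional maximal operators. By the classical vector-valued inequality, it is bounded on $X^{1/s}$ and $X_1^{1/s}$ for $s<p$. So both spaces are doubling. Condition (iv) fails for $X$, since $\|\one_{(0,\ep)\times(0,1)}\|_X\ge1$ for all $\ep>0$.

We check that the Banach envelope of $\HX$ is separable. Let $h\in X$ and $m\in\nn$. Cut the plane into $m$ horizontal strips, each carrying the fraction $1/m$ of $\|h\|_X^p$. Slightly wider strips carry at most the fraction $2/m$. Group small balls according to the strips containing their centers, and apply Lemma \ref{rec} to each group. We find a $k=k(h,m)$ with the following property: any sum subordinate to a layered family $\cf$, with $h_\cf\le h$ and all levels below $k$, has envelope norm $\ls m^{1-1/p}\|h\|_X$. This bound tends to zero as $m\to\infty$.

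If all levels of a family $\cf$ are at least $k$, then a horizontal line meeting $Q_j$ meets $Q_j^{[1]}$ in a segment of length $\gtrsim2^k$. So $\|h_\cf\|_X\le C_k\|h_\cf^{[1]}\|_{X_1}\le C_k'\|h_\cf\|_{X_1}$. Since $X_1$ has an absolutely continuous quasi-norm, the part of the series in Lemma \ref{dec} with levels at least $k$ converges in $\HX$. As $1\notin X$, these two observations show that $\cd_d$ is dense in the envelope.

Finally, let $f\in\cd_d$, and project it orthogonally onto $\cp_d$ on each square of a fine dyadic grid. The error is a sum over boundedly many layered families of small balls, with a majorant $h$ independent of the grid. So it tends to zero in the envelope. The projections lie in a countable union of finite-dimensional subspaces of $\cd_d$. Hence the envelope is separable.

\subsection{A Weighted Central Morrey Space}\label{counter}

We show that the restriction to layered families in the definition of $\LX$ is necessary in general. Let $n=2$ and $A=\operatorname{diag}(3,27)$, and let $\Delta$ be a disc. Let $\nu(m)$ be the number of ternary digits of $m$ equal to $1$, and put $w(t):=2^{\nu(\lfloor|t|\rfloor)}$. For $m,k\in\zz_+$, the interval $[m3^k,(m+1)3^k)$ has weight $4^k2^{\nu(m)}$, and $|\nu(m+1)-\nu(m)|\le1$. So $w$ is doubling. Regard $w$ as a function of $x_1$, and put
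\[
\|f\|_X:=\sup_{k\ge0}\frac1{w(B_k)}\int_{B_k}|f|w.
\]

This normed space is doubling. Indeed, consider the members of a family $\cf$ for which $Q_j^{[1]}$ meets $B_k$. Those of level greater than $k$ have heights $\ls\|h_\cf\|_X$. The others lie in $B_{k+2\tau+1}$ and are handled by the doubling property of $L^1(w)$.

Fix $0\le\theta\in C_c^\infty$ with $\theta\ge1$ on $[0,2]^2$. Since $\|\one_{B_k}\|_X=1$ for $k\ge0$, \eqref{aperture} and Theorem \ref{tB} give $\sup_{k\ge0}\|\theta_k\|_{\LX}<\infty$. We claim that
\begin{equation}\label{blow}
\sup_{k\ge0}\|\theta_k\|_{\cl^A_{X,1,d,s}}=\infty\qquad\text{for every }s>0.
\end{equation}

Let $E:=\{t\in[3^k,2\cdot3^k):\nu(\lfloor t\rfloor)\le2k/5\}$. On this interval, the last $k$ digits of $\lfloor t\rfloor$ are independent. Each equals $1$ with probability $1/3$ under normalized Lebesgue measure and with probability $1/2$ under normalized $w$. By the law of large numbers, $3^{-k}|E|\to1$ and $\|\one_{E\times\mathbb R}\|_X\ls4^{-k}w(E)\to0$ as $k\to\infty$.

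At distance $t=o(27^l)$ from its lowest point, $B_l$ has width asymptotic to a constant times $(3^{-l}t)^{1/2}$. So its width equals $3/4$ at a distance comparable to $3^l$, and is almost constant nearby. Hence, for any unit interval $I$ with middle half $I'$ and any $R>0$, some ball $Q$ satisfies
\[
I'\times[-R,R]\subset Q\cap(\mathbb R\times[-R,R])\subset I\times\mathbb R.
\]

Given $K\in\nn$, list the unit intervals of $E$ as $I_1,I_2,\ldots$, each repeated $K$ times. Choose such balls $Q_j$ successively for $(I_j,R_j)$, with $R_1$ large and $Q_j\subset\mathbb R\times[-R_{j+1},R_{j+1}]$. The sets $Q_j\setminus(I_j\times\mathbb R)$ are then disjoint. Thus $\sum_j\one_{Q_j}\le1+K\one_{E\times\mathbb R}$, and so $\|(\sum_j\one_{Q_j})^{1/s}\|_X\le2$ for large $k$.

If $R_1$ is large enough, each $|Q_j|$ is much larger than the measure of the support of $\theta_k$. By \eqref{proj}, $\osc_1(\theta_k,Q_j)\gtrsim\int_{Q_j}\theta_k\gtrsim3^{-k}$. There are $K|E|$ balls, so $\|\theta_k\|_{\cl^A_{X,1,d,s}}\gtrsim K$ for large $k$. This proves \eqref{blow}. By H\"older's inequality, \eqref{same} fails for this $X$, whatever $q$ and $s$ are.

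\begin{thebibliography}{99}

\bibitem{bang} T. Bang, A solution of the ``plank problem'', Proc. Amer. Math. Soc. 2 (1951), 990--993.

\bibitem{bs} C. Bennett and R. Sharpley, Interpolation of Operators, Academic Press, Boston, MA, 1988.

\bibitem{b} M. Bownik, Anisotropic Hardy spaces and wavelets, Mem. Amer. Math. Soc. 164 (2003), no. 781.

\bibitem{c} A.-P. Calder\'on, An atomic decomposition of distributions in parabolic $H^p$ spaces, Adv. Math. 25 (1977), 216--225.

\bibitem{dkkp} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev, A new proof of the atomic decomposition of Hardy spaces, arXiv:1409.0419.

\bibitem{fs} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.

\bibitem{fso} R. Fefferman and F. Soria, The space Weak $H^1$, Studia Math. 85 (1986), 1--16.

\bibitem{g} F. W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, Acta Math. 130 (1973), 265--277.

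\bibitem{l1} A. K. Lerner, A note on the maximal operator on Banach function spaces, preprint, 2024.

\bibitem{l2} A. K. Lerner, On an improved restricted reverse weak-type bound for the maximal operator, arXiv:2601.19272.

\bibitem{l3} A. K. Lerner, Dual boundedness of the maximal operator on concave Banach function spaces, arXiv:2608.01140.

\bibitem{lyy} C. Li, X. Yan and D. Yang, Anisotropic ball Campanato-type function spaces and their applications, arXiv:2304.12120.

\bibitem{shyy} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{sin} Y. Sawano, M. Izuki and T. Noi, Vector-valued Hardy--Littlewood maximal inequalities on ball Banach function spaces, arXiv:2608.15511.

\bibitem{st} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces, Lecture Notes in Math. 1381, Springer, Berlin, 1989.

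\bibitem{wyy} Z. Wang, X. Yan and D. Yang, Anisotropic Hardy spaces associated with ball quasi-Banach function spaces and their applications, Kyoto J. Math. 64 (2024).

\bibitem{yh} K. Yosida and E. Hewitt, Finitely additive measures, Trans. Amer. Math. Soc. 72 (1952), 46--66.

\bibitem{zhyy} Y. Zhang, L. Huang, D. Yang and W. Yuan, New ball Campanato-type function spaces and their applications, J. Geom. Anal. 32 (2022), Paper No. 99.

\end{thebibliography}
\end{document}
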